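\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{nothing}[subsection]{}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\renewcommand{\theenumi}{\alph{enumi}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\pp}{\mathfrak{p}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\cotype}{cotype}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rigidity of Pham-Brieskorn rings]{Rigidity of Pham-Brieskorn rings by degrees of differential forms}
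\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chitayat and Daigle proved that eight families of rings $\bk[X_1,\dots,X_n]/\langle X_1^{a_1}+\cdots+X_n^{a_n}\rangle$, over a field of characteristic zero, are rigid or stably rigid. We give a short proof of their theorem. A locally nilpotent derivation assigns a degree to each differential form, and the volume form has positive degree. Together with a congruence, this settles every case except $a_1=\cdots=a_4=3$, $n=4$. For that case, which is a theorem of Cheltsov, Park and Won, we deduce a direct proof from the same inequality.
\end{abstract}

\maketitle

\section{Introduction}

A ring $B$ of characteristic zero is \textit{rigid} if it has no nonzero locally nilpotent derivation. It is \textit{stably rigid} if, for all $N\ge0$, every locally nilpotent derivation of the polynomial ring $B^{[N]}$ in $N$ variables vanishes on $B$.

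Let $\bk$ be any field of characteristic zero. A tuple $S=(a_1,\dots,a_n)$ of $n\ge3$ positive integers determines the \textit{Pham-Brieskorn ring}
$$
B_S=B_{a_1,\dots,a_n}=\bk[X_1,\dots,X_n]/\langle X_1^{a_1}+\cdots+X_n^{a_n}\rangle .
$$
Write $S_i$ for $S$ with its $i$-th entry removed, and put
$$
I(S)=\{\,i : a_i \text{ divides } \lcm(S_i)\,\},\qquad \cotype(S)=n-|I(S)|.
$$
Let $T_n$ be the set of tuples with no entry equal to $1$ and at most one entry equal to $2$. Conjecturally, $B_S$ is rigid for all $S\in T_n$. This holds for $n=3$ \cite{KZ} and for $n=4$ \cite{CDub}; see \cite{Survey} for a recent survey. Our subject is the following result of Chitayat and Daigle \cite[Theorem 1.4]{CD}.

\begin{theorem}\label{main}
With $S=(a_1,\dots,a_n)$ as above, the following hold.
\begin{enumerate}
\item $B_{a,\dots,a}$ $(n$ entries$)$ is rigid for $a\ge n\ge4$.
\item $B_S$ is stably rigid when $\sum_{i=1}^n\frac1{a_i}\le\frac1{n-2}$.
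\item $B_S$ is rigid when $\sum_{i\in I(S)}\frac1{a_i}<\frac1{n-2}$.
\item $B_{a,b,c,d}$ is rigid when $a\nmid\lcm(b,c,d)$ and $\frac1b+\frac1c+\frac1d<\frac12$.
\item $B_S$ is rigid when $S\in T_n$ and $\cotype(S)\ge n-2$.
\item $B_{ak_1,ak_2,ak_3,ak_4}$ is rigid for $a\ge3$ and pairwise coprime $k_i\ge1$.
\item $B_{ak_1,\dots,ak_n}$ is rigid for $a\ge n\ge4$ and pairwise coprime $k_i\ge1$.
\item $B_{a_1,\dots,a_m,3,3,3}$ is rigid when $m\ge1$ and $a_i\nmid\lcm(3,a_1,\dots,\widehat{a_i},\dots,a_m)$ for $1\le i\le m$.
\end{enumerate}
\end{theorem}

The proof in \cite{CD} draws on the non-uniruledness of Fermat varieties, a generalization of Mason's theorem, results of \cite{FM} and \cite{DFM} on adjoining roots and on gradings, and the case $n=3$. It also quotes the rigidity of $B_{3,3,3,3}$, which is a special case of (f) and is the main result of Cheltsov, Park and Won \cite{CPW}. Their proof passes through polar cylinders \cite{KPZ}, log canonical pairs, singular del Pezzo surfaces of degree $2$ and iterated Geiser involutions. Cheltsov \cite{Ch} later replaced the involutions by local inequalities. The treatment of $n=4$ in \cite{CDub} also relies on results of Cheltsov, Park and Won.

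We use none of these results. Our only inputs are the two standard facts in Section~\ref{prelim}, K\"ahler differentials, and intersection numbers of curves on a smooth surface. We prove:

\begin{theorem}\label{strong}
Let $\sigma=\sum_{i\in I(S)}\frac1{a_i}$.
\begin{enumerate}
\item If $\sigma<1$, or if $\sigma=1$ and $|I(S)|\ge3$, then $B_S$ is rigid.
\item $B_{3,3,3,3}$ is rigid.
\item If $\sum_{i=1}^n\frac1{a_i}\le1$, then $B_S$ is stably rigid.
\end{enumerate}
\end{theorem}

The three parts are Theorems~\ref{rigid}, \ref{cubic} and \ref{stable}. Theorem~\ref{main} follows from them by arithmetic (Corollary~\ref{cases} and Theorem~\ref{stable}). In particular, the bound $\frac1{n-2}$ in its parts (b) and (c) can be raised to $1$, and coprimality can be dropped from (f) and (g).

\medskip

All three parts come from Proposition~\ref{key}, and several ideas in their proofs have earlier sources. Flenner and Zaidenberg \cite{FZ} used canonical forms to show that an additive group action on a complex affine variety forces its isolated Cohen-Macaulay singularities to be rational. This already gives rigidity when $\sum\frac1{a_i}\le1$, and Proposition~\ref{key}(b) is an elementary, quantitative form of that obstruction. Degrees of differential forms, and the repeated differentiation in Lemma~\ref{local}, are borrowed from the proofs of the Shestakov-Umirbaev inequality by Kuroda \cite{Ku} and V\'en\'ereau \cite{Ve}. Lemma~\ref{congruence} is essentially the case of \cite[Corollary 6.3]{DFM} used in \cite{CD}, and Lemma~\ref{local} is a version of Varchenko's theorem on log canonical thresholds of curves \cite[Theorem 6.40]{KSC}; both are proved here. Finally, we keep from \cite{CPW} the plan of subtracting a plane section from an overly singular divisor. Here that section is chosen to maximize a monomial valuation, and then the weighted B\'ezout inequality suffices.

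\section{Preliminaries}\label{prelim}

Let $R$ be a finitely generated $\bk$-domain. Both facts below can be found in \cite[Chapter 1]{Fr}.

\begin{nothing}\label{slice}
Let $D\neq0$ be a locally nilpotent derivation of $R$ and let $K=\Frac(\ker D)$. Then $\bk\subseteq\ker D$, and the localization of $R$ at $\ker D\setminus\{0\}$ is a polynomial ring $K[t]$, on which $D$ acts as $d/dt$. In particular, $\trdeg_\bk K=\dim R-1$.

From now on, $\deg$ denotes the degree in $t$, on $K[t]$ and on $K(t)$. A nonzero element of $R$ has degree $\ge0$, with equality exactly when it lies in $\ker D$.
\end{nothing}

\begin{nothing}\label{homog}
If $R$ is $\mathbb N$-graded and not rigid, then it has a nonzero \textit{homogeneous} locally nilpotent derivation, namely the top homogeneous component of any nonzero one. The kernel of a homogeneous derivation is a graded subring.
\end{nothing}

\begin{notation}
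Let $x_i$ be the image of $X_i$ in the domain $B_S$. We grade $B_S$ by giving $x_i$ the \textit{weight} $\wt x_i=\lcm(S)/a_i$. When a derivation as in \ref{slice} is given on a ring containing $B_S$, we put
$$
\delta_i=\deg x_i,\qquad M=\max_i a_i\delta_i .
$$
Thus $M>0$ unless the derivation vanishes on $B_S$.
\end{notation}

\section{Derivations and differential forms}

\begin{definition}
In the situation of \ref{slice}, choose a transcendence basis $u_1,\dots,u_m$ of $K/\bk$. Then $dt/t,du_1,\dots,du_m$ is a basis of the differentials of $K(t)/\bk$, and the wedge products of these give a basis of the $p$-forms for each $p$. The \textit{degree} of a form is the largest degree of its coefficients in this basis.

The coefficients of $df$ are $t\,\partial f/\partial t$ and the $\partial f/\partial u_j$. These operators preserve $K[t]$, and they do not raise degrees on $K[t]$ or, by the quotient rule, on $K(t)$. So for $f\in K(t)$ and forms $\eta,\eta'$,
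\begin{equation}\label{rules}
\begin{gathered}
\deg df\le\deg f,\qquad \deg(f\eta)=\deg f+\deg\eta,\\
\deg(\eta\wedge\eta')\le\deg\eta+\deg\eta' .
\end{gathered}
\end{equation}
\end{definition}

Put $\omega_i=(-1)^{i-1}dx_1\wedge\cdots\wedge\widehat{dx_i}\wedge\cdots\wedge dx_n$. Since $\sum a_ix_i^{a_i-1}dx_i=0$, the \textit{volume form}
$$
\omega=\omega_i/(a_ix_i^{a_i-1})
$$
does not depend on $i$.

\begin{proposition}\label{key}
Let $D$ be a locally nilpotent derivation of $R=B_S^{[N]}$ such that $D(B_S)\ne\{0\}$. Then:
\begin{enumerate}
\item $\deg\omega\ge1$;
\item $\delta_1+\cdots+\delta_n\ge M+1$;
\item if $N=0$ and equality holds in {\rm(b)}, then $a_i\delta_i=M$ for at most two indices $i$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The ideal $\langle x_1,\dots,x_n\rangle$ of $R$ is prime of height $n-1\ge2$, so it becomes the unit ideal in the one-dimensional localization $K[t]$. Hence the $x_i^{a_i-1}$ also generate the unit ideal of $K[t]$, and $\omega$ is a $K[t]$-linear combination of the $\omega_i$. It follows that the coefficient of $\omega$ at any basis vector containing $dt/t$ lies in $tK[t]$.

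One of these coefficients is nonzero. Indeed, choose $j$ with $Dx_j\ne0$ and choose $i\ne j$. The $x_l$ with $l\ne i$ are algebraically independent, so their differentials are linearly independent, and $dx_j$ involves $dt$. Therefore their wedge product $\pm\omega_i$ involves $dt$.

(b) Number the variables so that $a_1\delta_1=M$. By (a) and \eqref{rules},
\begin{equation}\label{jac}
1+(a_1-1)\delta_1\le\deg\omega_1\le\delta_2+\cdots+\delta_n .
\end{equation}
Now add $\delta_1$.

(c) Let $\xi_i\in Kt^{\delta_i}$ be the leading term of $x_i$. The difference between $\omega_1$ and $d\xi_2\wedge\cdots\wedge d\xi_n$ has degree less than $\delta_2+\cdots+\delta_n$. Since equality holds in \eqref{jac}, this wedge product is nonzero, so $\xi_2,\dots,\xi_n$ are algebraically independent over $\bk$. The ideal of relations among $\xi_1,\dots,\xi_n$ is thus a prime of height at most one. It contains $\Phi=\sum_{a_i\delta_i=M}X_i^{a_i}$. Suppose that $\Phi$ has at least three terms. Then it is irreducible, and so it generates that ideal.

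Write a nonzero $b\in\ker D$ as $G(x_1,\dots,x_n)$ with $\deg_{X_1}G<a_1$. Give $X_i$ the degree $\delta_i$, and let $\bar G$ be the top component of $G$, of degree $e$. As $\Phi\nmid\bar G$, we have $\bar G(\xi_1,\dots,\xi_n)\ne0$, and so $e=\deg b=0$. Hence $\ker D$ is generated by the $x_i$ with $\delta_i=0$. There are at most $n-3$ of them, whereas $\trdeg_\bk K=n-2$, a contradiction.
\end{proof}

\section{Rigidity of Pham-Brieskorn rings}

\begin{lemma}\label{congruence}
For a nonzero homogeneous locally nilpotent derivation $D$ of $B_S$, we have $\sum_{j\notin I(S)}\delta_j\le1$.
\end{lemma}

\begin{proof}
Pick $i$ with $\delta_i>0$. Then $s=D^{\delta_i-1}x_i$ is homogeneous and $\deg s=1$. Write $s$ as a linear combination of monomials of weight $\wt s$.

Let $j\notin I(S)$ satisfy $\delta_j>0$. The integer $e=\lcm(S)/\lcm(S_j)$ divides $\wt x_l$ for $l\ne j$, and does not divide $\wt x_j$. So a monomial whose weight is not divisible by $e$ contains $x_j$. The nonzero homogeneous elements $Ds$ and $Dx_j$ have degree less than $\delta_j$, so they are not multiples of $x_j$, and their weights are divisible by $e$. Therefore
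$$
\wt s=\wt Ds-\wt Dx_j+\wt x_j
$$
is not divisible by $e$, and every monomial of $s$ contains $x_j$. Thus the product of all such $x_j$ divides $s$. Now compare degrees.
\end{proof}

\begin{theorem}\label{rigid}
Let $\sigma=\sum_{i\in I(S)}\frac1{a_i}$. If $\sigma<1$, or if $\sigma=1$ and $|I(S)|\ge3$, then $B_S$ is rigid.
\end{theorem}

\begin{proof}
Otherwise, take a homogeneous $D\ne0$ by \ref{homog}. Proposition~\ref{key}(b) and Lemma~\ref{congruence} give
$$
0<M\le\sum_{i=1}^n\delta_i-1\le\sum_{i\in I(S)}\delta_i\le\sigma M .
$$
So $\sigma=1$ and the last three inequalities are equalities. In particular $a_i\delta_i=M$ for all $i\in I(S)$, and Proposition~\ref{key}(c) gives $|I(S)|\le2$, a contradiction.
\end{proof}

\begin{corollary}\label{cases}
Parts {\rm(a)} and {\rm(c)--(h)} of Theorem~\ref{main} hold, except possibly for the ring $B_{3,3,3,3}$ in part {\rm(f)}.
\end{corollary}

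\begin{proof}
We check the hypothesis of Theorem~\ref{rigid}. In (c) and (d) we have $\sigma<1$. In (e) we have $|I(S)|\le2$, so $\sigma\le\frac12+\frac13<1$. In (h), $I(S)$ consists of the last three indices and $\sigma=1$.

The hypothesis also holds whenever $\sum_{i=1}^n\frac1{a_i}\le1$, since then either $\sigma<1$ or $|I(S)|=n$. This covers (a), (g), and (f) for $a\ge4$. It covers (f) for $a=3$ if two of the $k_i$ exceed $1$, because $\frac13+\frac13+\frac16+\frac16=1$. If exactly one $k_i$ exceeds $1$, we are in case (h).
\end{proof}

\section{The Fermat cubic}

A nonzero locally nilpotent derivation stays so after extension of scalars, so in this section we take $\bk$ algebraically closed. Let $V\subset\mathbb P^3$ be the smooth surface $X_1^3+X_2^3+X_3^3+X_4^3=0$. Let $P$ be a point of $V$, with local ring $(\OO,\mm)$.

\begin{definition}
Given local parameters $(y,z)$ at $P$ and rational numbers $0<\alpha\le\beta$, expand a nonzero $g\in\OO$ as a power series in $y,z$. Let $w(g)$ be the least value of $i\alpha+j\beta$ over the monomials $y^iz^j$ that occur, and let $\ini(g)$ be the sum of the terms attaining it. We call $w$ a \textit{monomial valuation of type $(\alpha,\beta)$}.

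Any valuation that is nonnegative on $\OO$ is extended to $\mathbb Q$-divisors on $V$ by taking local equations at $P$, and by linearity.
\end{definition}

\begin{lemma}\label{local}
Let $v$ be an integer-valued valuation of $\bk(V)$ that is nonnegative on $\OO$ and positive on some element of $\mm\setminus\mm^2$. Suppose that there is an integer $A$ such that
\begin{equation}\label{para}
v(g)\le v(\partial g/\partial z)+A-v(y)
\end{equation}
for all $g\in\OO$ and all local parameters $(y,z)$. Then there is a monomial valuation $w$ of some type $(1,r)$ such that
$$
w(g)>\frac{1+r}{A+1}\,v(g)\qquad\text{for all nonzero $g\in\OO$ with $v(g)>0$.}
$$
\end{lemma}

\begin{proof}
Taking $g=z$ in \eqref{para} gives $v(y)+v(z)\le A$. So we may choose $(y,z)$ with $v(y)+v(z)$ maximal and $\alpha=v(y)\le\beta=v(z)$. Then $0<\beta\le A$.

If $\alpha=0$, the prime ideal $\{g\in\OO:v(g)>0\}$ contains $z$ but not $y$, so it is $z\OO$ and $v=\beta\ord_z$. The valuation of type $(1,A+1)$ satisfies $w(g)\ge\frac{A+1}Av(g)$, and $\frac{A+1}A>\frac{A+2}{A+1}$.

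Let $\alpha>0$ and let $w$ have type $(\alpha,\beta)$. It suffices to prove $v(g)\le Aw(g)/(\alpha+\beta)$, for then $w/\alpha$ is as required. Write $\beta/\alpha=q/p$ in lowest terms. Each $\ini(g)$ is a product of a monomial and of binomials $z^p-\lambda y^q$ with $\lambda\in\bk^*$. These binomials have $v\ge p\beta$. The inequality is strict for at most one of them, since the difference of any two has $v=p\beta$; call this one $\varphi$, if it exists. In that case $p\ge2$, because otherwise $(y,\varphi)$ would contradict the choice of $(y,z)$.

The element $g-\ini(g)$ lies in the $\mm$-primary ideal generated by the monomials on which $w$ exceeds $w(g)$, so $v(g-\ini(g))>w(g)$. Hence $v(g)=w(g)$ unless $\varphi$ divides $\ini(g)$.

Let $s$ be the multiplicity of $\varphi$ in $\ini(g)$, with $s=0$ if there is no $\varphi$. Then $s(\alpha+\beta)\le w(g)$, since $w(\varphi)=p\beta\ge\alpha+\beta$. If $s>0$, the polynomial $\partial_z^s\ini(g)$ is not divisible by $\varphi$, so it is nonzero and equals $\ini(\partial_z^sg)$. In all cases, therefore, $v(\partial_z^sg)=w(g)-s\beta$. Applying \eqref{para} $s$ times,
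$$
v(g)\le w(g)+s(A-\alpha-\beta)\le\frac{A}{\alpha+\beta}\,w(g).\qedhere
$$
\end{proof}

\begin{lemma}\label{section}
Let $w$ be a monomial valuation at $P$ of type $(1,r)$, and let $H$ be a plane section of $V$ with $w(H)$ maximal. Let $\Delta$ be an effective $\mathbb Q$-divisor, numerically equivalent to $H$, whose support omits some component of $H$. Then $w(\Delta)\le1+r$.
\end{lemma}

Such an $H$ exists, because $w$ takes at most four values on the nonzero elements of a four-dimensional vector space.

\begin{proof}
The tangent plane at $(c_1:\dots:c_4)$ is $\sum c_i^2X_i=0$, so a plane is tangent at only finitely many points, and $H$ is reduced. Distinct components of $H$ meet with intersection number the product of their degrees, and $\Gamma\cdot H=\deg\Gamma$ for a curve $\Gamma$. So a line in $H$ has square $-1$ and an irreducible conic in $H$ has square $0$. We need four more observations.

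(i) \textit{If $\Gamma,\Gamma'$ are effective $\mathbb Q$-divisors with no common component, then $w(\Gamma)w(\Gamma')\le r\,\Gamma\cdot\Gamma'$.} We may assume that they are integral. Write $r=q/p$ and substitute $y=\tilde y^{\,p}$, $z=\tilde z^{\,q}$ in their local equations. As $\bk[[\tilde y,\tilde z]]$ is free of rank $pq$ over $\bk[[y,z]]$, the local intersection number is multiplied by $pq$. It is at least the product of the new multiplicities, which are $pw(\Gamma)$ and $pw(\Gamma')$.

(ii) \textit{A smooth curve through $P$ has $1\le w\le r$. For $1\le\theta\le r$ we have $\theta+r/\theta\le1+r$.} This is clear.

(iii) \textit{$w(H)\ge2$ and $w(H)\ge3r/(1+r)$.} Any three coefficients of the local equation of a plane section can be made to vanish. Killing those of $1,y,z$ gives $w(H)\ge2$, which suffices when $r\le2$. Killing those of $1,y,y^2$ gives $w(H)\ge\min(r,3)$, which suffices when $r\ge2$.

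(iv) \textit{If $H=L+Q$ with $L$ a line, then $P\in Q$.} Otherwise $w(L)=w(H)>0$, so $P\in L$. The tangent section at $P$ then contains $L$ and is singular at $P$, so its value exceeds $w(L)$, contrary to the choice of $H$.

Write $\Delta=Z+\Omega$, where $Z$ is supported on $H$ and $\Omega$ has no component in common with $H$. We distinguish cases by the degree of the omitted component.

\smallskip
\textit{Degree $3$.} By (i) and (iii), $w(\Delta)\le3r/w(H)\le1+r$.

\smallskip
\textit{Degree $1$.} Let $L$ be the omitted line and $H=L+Q$. If $P\in L$, then (i) gives $w(\Delta)\le r$. So let $P\notin L$, and note that $Z\cdot L\le\Delta\cdot L=1$.

If $Q$ is irreducible, then $Z=aQ$ with $a\le\frac12$, and $\Omega\cdot Q=2$. Also $2\le w(Q)\le r$ by (iii) and (ii). Thus
$$
w(\Delta)\le\frac{w(Q)}2+\frac{2r}{w(Q)}\le1+r .
$$

If $Q=L_1+L_2$, then both lines pass through $P$, since $w(H)>0$ and (iv) can be applied to each of them: $P\in L+L_2$ and $P\in L+L_1$. We have $Z=c_1L_1+c_2L_2$ with $c_1+c_2\le1$. Put
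$$
b_1=\tfrac12\Omega\cdot L_1=\tfrac12(1+c_1-c_2),\qquad b_2=\tfrac12\Omega\cdot L_2=\tfrac12(1-c_1+c_2).
$$
Then $c_i\le b_i$ and $b_1+b_2=1$. Averaging the two bounds $w(\Omega)\le2b_ir/w(L_i)$ from (i), we get
$$
w(\Delta)\le\sum_{i=1}^2b_i\Big(w(L_i)+\frac r{w(L_i)}\Big)\le1+r .
$$

\textit{Degree $2$.} Here $H=L+Q$ with $Q$ irreducible, and $Z=aL$. Put $c=w(L)$ and $e=w(\Omega)$, so that $w(\Delta)=ac+e$. We have
$$
\Omega\cdot H=3-a,\qquad\Omega\cdot L=1+a,\qquad\Omega\cdot Q=2-2a .
$$
The first equality, with (i) and (iii), gives $e\le(3-a)(1+r)/3$. This finishes the proof if $c\le(1+r)/3$. So let $(1+r)/3<c\le r$. Since $w(Q)\ge1$ by (iv), the other two equalities give
$$
ce\le(1+a)r,\qquad e\le(2-2a)r .
$$
Hence $(2c+1)e\le4r$ and $a\le1-e/(2r)$, so
$$
w(\Delta)\le c+e\Big(1-\frac c{2r}\Big)\le c+\frac{4r-2c}{2c+1}.
$$
It remains to see that $(1+r-c)(2c+1)-(4r-2c)\ge0$. This expression is concave in $c$. It equals $\frac49(r-2)^2$ at $c=(1+r)/3$, and it equals $1$ at $c=r$.
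\end{proof}

\begin{theorem}[Cheltsov, Park and Won]\label{cubic}
The ring $B_{3,3,3,3}$ is rigid.
\end{theorem}

\begin{proof}
Suppose that $D\ne0$ is a homogeneous locally nilpotent derivation. We may assume that $\mu=\delta_4>0$ is the largest $\delta_i$. Let $v$ be the restriction of $-\deg$ to $\bk(V)$. The functions $y_i=x_i/x_4$ have $v(y_i)\ge0$, so $v\ge0$ on the coordinate ring of the affine surface $U=V\setminus\{x_4=0\}$. If $h\in\ker D$ is homogeneous of weight $m>0$, then
\begin{equation}\label{kernel}
v(h/x_4^m)=m\mu>0 .
\end{equation}
So the prime ideal $\pp=\{f\in\bk[U]:v(f)>0\}$ is nonzero. Let $P$ be a smooth point of the curve or point defined by $\pp$. Then $v$ is nonnegative on $\OO$ and positive on some element of $\mm\setminus\mm^2$.

The form $\eta=dy_2\wedge dy_3/y_1^2$ is regular and nowhere zero on $U$, and $3\omega=\eta\wedge dx_4$. Put $A=-\deg\eta$. Proposition~\ref{key}(a) and \eqref{rules} give $1\le-A+\mu$, that is,
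$$
A+1\le\mu .
$$
For local parameters $(y,z)$ at $P$, the form $dy\wedge dz$ is $\eta$ times a unit of $\OO$, so it has degree $-A$. Taking degrees in $dy\wedge dg=(\partial g/\partial z)\,dy\wedge dz$ now gives \eqref{para}. By Lemma~\ref{local}, there is a monomial valuation $w$ of type $(1,r)$ such that
\begin{equation}\label{transfer}
v(\Delta)\ge\mu\ \Longrightarrow\ w(\Delta)>1+r
\end{equation}
for all effective $\mathbb Q$-divisors $\Delta$.

Let $H$ be as in Lemma~\ref{section}, cut out by the linear form $\ell$. Then $v(H)=\mu-\deg\ell\le\mu$. Since $\ker D$ is graded and has transcendence degree $2$, it contains a homogeneous $h\notin\bk[\ell]$, say of weight $m$. The divisor $\Delta_0=\frac1m\dv(h)$ is numerically equivalent to $H$ and different from $H$, and $v(\Delta_0)=\mu$ by \eqref{kernel}. Let $\lambda$ be the largest number for which $\Delta_0-\lambda H$ is effective. Then $0\le\lambda<1$, and
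$$
\Delta=\frac{\Delta_0-\lambda H}{1-\lambda}
$$
satisfies the hypothesis of Lemma~\ref{section}. So $w(\Delta)\le1+r$. But $v(\Delta)\ge\mu$, which contradicts \eqref{transfer}.
\end{proof}

\section{Stable rigidity}

Only part (b) of Theorem~\ref{main} is left. As $\frac1{n-2}\le1$, it is contained in:

\begin{theorem}\label{stable}
If $\sum_{i=1}^n\frac1{a_i}\le1$, then $B_S$ is stably rigid.
\end{theorem}

\begin{proof}
If some locally nilpotent derivation of $B_S^{[N]}$ were nonzero on $B_S$, Proposition~\ref{key}(b) would give $M+1\le\sum\delta_i\le M\sum\frac1{a_i}\le M$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch} I. Cheltsov, \textit{Del Pezzo surfaces and local inequalities}, arXiv:1311.5260.

\bibitem{CPW} I. Cheltsov, J. Park and J. Won, \textit{Affine cones over smooth cubic surfaces}, J. Eur. Math. Soc. \textbf{18} (2016), 1537--1564.

\bibitem{Survey} M. Chitayat, \textit{A survey on Pham-Brieskorn varieties}, arXiv:2609.20149.

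\bibitem{CD} M. Chitayat and D. Daigle, \textit{On the rigidity of certain Pham-Brieskorn rings}, arXiv:1907.13259.

\bibitem{CDub} M. Chitayat and A. Dubouloz, \textit{The rigid Pham-Brieskorn threefolds}, Adv. Math. \textbf{482} (2025), 110640.

\bibitem{DFM} D. Daigle, G. Freudenburg and L. Moser-Jauslin, \textit{Locally nilpotent derivations of rings graded by a finite abelian group}, Adv. Stud. Pure Math. \textbf{75} (2017), 29--48.

\bibitem{FZ} H. Flenner and M. Zaidenberg, \textit{Rational curves and rational singularities}, Math. Z. \textbf{244} (2003), 549--575.

\bibitem{Fr} G. Freudenburg, \textit{Algebraic Theory of Locally Nilpotent Derivations}, 2nd ed., Springer, 2017.

\bibitem{FM} G. Freudenburg and L. Moser-Jauslin, \textit{Locally nilpotent derivations of rings with roots adjoined}, Michigan Math. J. \textbf{62} (2013), 227--258.

\bibitem{KZ} S. Kaliman and M. Zaidenberg, \textit{Miyanishi's characterization of the affine $3$-space does not hold in higher dimensions}, Ann. Inst. Fourier \textbf{50} (2000), 1649--1669.

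\bibitem{KPZ} T. Kishimoto, Yu. Prokhorov and M. Zaidenberg, \textit{Group actions on affine cones}, CRM Proc. Lecture Notes \textbf{54} (2011), 123--163.

\bibitem{KSC} J. Koll\'ar, K. Smith and A. Corti, \textit{Rational and Nearly Rational Varieties}, Cambridge University Press, 2004.

\bibitem{Ku} S. Kuroda, \textit{A generalization of the Shestakov-Umirbaev inequality}, arXiv:0707.1361.

\bibitem{Ve} S. V\'en\'ereau, \textit{A parachute for the degree of a polynomial in algebraically independent ones}, arXiv:0704.1561.

\end{thebibliography}

\end{document}
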